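\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mods}{\operatorname{\mathsf{mod}}}
\newcommand{\Gen}{\operatorname{\mathsf{Gen}}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Braid relations for Nakayama algebras]{Proving the braid relations for $\tau$-exceptional sequences over Nakayama algebras with a bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaipel and Terland showed that mutation of $\tau$-exceptional sequences over a basic connected Nakayama algebra $\Lambda$ satisfies the braid relations precisely when $\Lambda$ is hereditary or has no indecomposable projective module of length less than $|\Lambda|$. We give a short proof. It attaches to each indecomposable module a line in a vector space with a bilinear form, so that mutation becomes the classical mutation of semi-orthogonal bases.
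\end{abstract}

\maketitle

\section{Introduction}

Over a hereditary algebra, the braid group acts by mutation on complete exceptional sequences, by work of Crawley-Boevey \cite{CB} and Ringel \cite{Rin}. Buan and Marsh \cite{BM} extended the notion of an exceptional sequence to all finite dimensional algebras, and Buan, Hanson and Marsh \cite{BHM} defined a mutation of the resulting \emph{$\tau$-exceptional sequences}. This mutation need not satisfy the braid relations. For Nakayama algebras it was computed by Buan, Kaipel and Terland \cite{BKT}, and Kaipel and Terland then determined when the relations hold.

\begin{theorem}[{\cite[Thm.~1.4]{KT}}]\label{thm:main}
Let $\Lambda$ be a basic connected Nakayama algebra with $n$ simple modules. Mutation of $\tau$-exceptional sequences over $\Lambda$ satisfies the braid relations if and only if $\Lambda$ is hereditary or every indecomposable projective $\Lambda$-module has length at least $n$.
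\end{theorem}

Most of the work in \cite{KT} goes into the case of projectives of length at least $n$, which is handled in two stages. The first treats the algebra $C_n$ whose indecomposable projectives all have length $n$. It describes the $\tau$-perpendicular categories of $C_n$ and compares $\tau$-rigidity and mutation in them, case by case, with their counterparts in $\mods C_n$. The second stage lengthens the projectives one at a time and carries mutation through each step. In this paper both stages are replaced by the following statement.

\begin{theorem}[Theorem~\ref{thm:long}]\label{thm:intro}
Suppose that all indecomposable projective $\Lambda$-modules have length at least $n$. The complete $\tau$-exceptional sequences over $\Lambda$ embed, compatibly with mutation, into the semi-orthogonal bases, taken up to rescaling, of an $n$-dimensional space with a bilinear form.
\end{theorem}

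The form is the Euler form of the oriented $n$-cycle with the sign of one arrow changed. The sign makes it positive definite, so a vector of a semi-orthogonal basis is determined up to a scalar by the others. We therefore only need the \emph{second} entry of a mutated pair, and we never compare mutations in different categories. Following second entries also shortens the proof of the converse, for which we use the test sequence of \cite[Lem.~6.3]{KT}. Beyond general $\tau$-tilting theory, the proof takes from the literature the classical hereditary case and one formula of \cite{BKT}, valid for all Nakayama algebras. Both are also used in \cite{KT}. No result of \cite{KT} is assumed.

The linear algebra we use is the classical mutation argument of Bondal \cite{Bon} and Crawley-Boevey \cite{CB}, which also guides \cite[Sec.~3]{KT}. The closest precedent for our model is due to Igusa and Sen \cite{IS}. They match exceptional sequences of Dynkin type $\mathrm{B}_n$ with sequences of bricks in a tube and with chord diagrams, and they observe that these correspond to $\tau$-exceptional sequences over $C_n$. The braid action they study is transported from the hereditary algebra, and their paper predates the mutation of \cite{BHM}. Our model also recovers the bijection of \cite[Thm.~1.2]{KT}; see \cite{BHM2} for a general method of lifting $\tau$-exceptional sequences from factor algebras.

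Section~\ref{sec:background} collects the background and finds the second entry of a mutated pair. Section~\ref{sec:lines} contains the linear algebra. We prove Theorem~\ref{thm:intro} in Section~\ref{sec:long}, and complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:counter}.

\section{Background}\label{sec:background}

Algebras are basic and finite dimensional over a field. Modules are finite dimensional and are taken up to isomorphism. We write $\ell(M)$ for the length of $M$ and $n=|\Lambda|$ for the number of simple $\Lambda$-modules. The category $\Gen M$ consists of the quotients of finite direct sums of copies of $M$, and we put $M^\perp=\{X\mid\Hom(M,X)=0\}$ and ${}^\perp M=\{X\mid\Hom(X,M)=0\}$. An asterisk in a sequence stands for an entry that we do not need to know.

\subsection{$\tau$-tilting theory}
A module $C$ is \emph{$\tau$-rigid} if $\Hom(C,\tau C)=0$. If $C$ is indecomposable and $\tau$-rigid, then $J(C)=C^\perp\cap{}^\perp\tau C$ is \emph{wide}, that is, closed under kernels, cokernels and extensions, and it is equivalent to the module category of an algebra with $n-1$ simple modules \cite[Thm.~1.4]{Jas}, \cite[Thm.~4.12]{DIRRT}. So the construction can be iterated. By a \emph{reduction} we mean $\mods\Lambda$ or a subcategory obtained from it by iteration. A reduction $\W$ is wide in $\mods\Lambda$, and we write $\tau_\W$ and $J_\W$ for the operations computed in $\W$. The Auslander--Reiten formula in $\W$ gives
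\begin{equation}\label{eq:perp}
\Hom_\Lambda(C,B)=0=\Ext^1_\Lambda(C,B)\qquad\text{for all }B\in J_\W(C).
\end{equation}

\begin{definition}[{\cite[Def.~1.3]{BM}}]
A sequence $(A_1,\dots,A_t)$ of indecomposable modules is \emph{$\tau$-exceptional} if each $A_i$ is a $\tau_{\W_i}$-rigid object of $\W_i$, where $\W_t=\mods\Lambda$ and $\W_{i-1}=J_{\W_i}(A_i)$. It is \emph{complete} if $t=n$.
\end{definition}

Let $f_CD$ be the quotient of $D$ by the sum of the images of all maps $C\to D$. For $\tau$-rigid $C$, the map $f_C$ is a bijection from the indecomposable modules $D\notin\Gen C$ with $D\oplus C$ $\tau$-rigid to the indecomposable $\tau_{J(C)}$-rigid objects \cite[Prop.~4.5]{BM}. We denote its inverse by $f_C^{-1}$.

\subsection{Mutation of $\tau$-exceptional sequences}
Let $\Lambda$ be representation finite. Left mutation $\varphi$ is a permutation of the $\tau$-exceptional pairs $(B,C)$ which preserves the category $J_{J(C)}(B)$ \cite[Sec.~4]{BHM}. Put $D=f_C^{-1}(B)$. The pair $(B,C)$ is \emph{irregular} if $C$ is not projective and $\Ext^1(C,{}^\perp\tau D)=0$, and \emph{regular} otherwise. For a regular pair, the definition \cite[Def.~3.11, Def.-Prop.~4.3]{BHM} gives
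\begin{equation}\label{eq:regular}
\varphi(B,C)=\begin{cases}(\ast,B)&\text{if $C$ is projective,}\\(\ast,D)&\text{otherwise.}\end{cases}
\end{equation}
On longer sequences, $\varphi_i$ replaces $(A_i,A_{i+1})$ by its mutation $\varphi^{\W_{i+1}}(A_i,A_{i+1})$ in $\W_{i+1}$. The \emph{braid relations} are
\[
\text{(B1)}\quad\varphi_i\varphi_j=\varphi_j\varphi_i\ \text{ for }|i-j|\geq2,\qquad\qquad
\text{(B2)}\quad\varphi_i\varphi_{i+1}\varphi_i=\varphi_{i+1}\varphi_i\varphi_{i+1}.
\]
Relation (B1) always holds, because $\varphi_i$ depends only on $A_i,A_{i+1},\W_{i+1}$ and changes only $A_i,A_{i+1},\W_i$. Every $\tau$-exceptional sequence can be completed by adding relative projectives on the left, and this does not affect its mutations. Hence (B2) holds for complete sequences if and only if it holds for sequences of all lengths.

\subsection{Nakayama algebras}
See \cite[Secs.~IV.2, VI.2]{ARS} for the following facts. Over a Nakayama algebra every indecomposable module is uniserial. Of two indecomposables with the same top, the shorter is a quotient of the longer. If $C$ is indecomposable and not projective, there is a unique indecomposable $C^+$ with $C^+/\soc C^+\cong C$, and $\tau C=\rad C^+$. Thus
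\begin{equation}\label{eq:plus}
\Hom(X,\tau C)=0\iff\text{every nonzero map $X\to C^+$ is surjective.}
\end{equation}
The indecomposable objects of a reduction $\W$ are uniserial in $\W$, so $\W$ is again the module category of a Nakayama algebra, possibly disconnected. When we work in $\W$, the module $C^+$ is formed in $\W$.

If $\Lambda$ is connected, we index its simple modules $S(i)$ and their projective covers $P(i)$ by integers modulo $n$, so that the composition factors of $P(i)$ from the top are $S(i),S(i-1),\dots$. For integers $a<b$ with $b-a\leq\ell(P(b))$, put
\[
M(a,b)=P(b)/\rad^{b-a}P(b).
\]
Its composition factors are the $S(i)$ with $i\in(a,b]$, and $M(a,b)=M(a+n,b+n)$. Its nonzero submodules are the $M(a,x)$ and its nonzero quotients are the $M(x,b)$. This gives two rules.
\begin{itemize}
\item[(H)] If $a\leq c<b\leq d$, there is a map $M(a,b)\to M(c,d)$ with image $M(c,b)$.
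\item[(E)] If $c<a\leq d<b$ and $M(c,b)$ exists, there is a non-split exact sequence
\[
0\to M(c,d)\to M(c,b)\oplus M(a,d)\to M(a,b)\to0,\qquad\text{where }M(a,a)=0.
\]
\end{itemize}

About irregular pairs we need only the following.

\begin{theorem}[{\cite[Thm.~1.3, Case TF-4]{BKT}}]\label{thm:bkt}
If $(B,C)$ is an irregular $\tau$-exceptional pair over a Nakayama algebra, then $\varphi(B,C)=(\ast,B)$.
\end{theorem}

The next lemma is close to \cite[Lem.~5.4]{BKT}. We give a direct proof.

\begin{lemma}\label{lem:second}
Let $(B,C)$ be a $\tau$-exceptional pair over a Nakayama algebra, and let $D=f_C^{-1}(B)$. If $D$ is projective and $C$ is not, then $\varphi(B,C)=(\ast,D)$. In all other cases $\varphi(B,C)=(\ast,B)$.
\end{lemma}

\begin{proof}
If $C$ or $D$ is projective, the pair is regular and \eqref{eq:regular} applies. Assume that neither is projective. By \eqref{eq:regular} and Theorem~\ref{thm:bkt}, it suffices to show that the pair is irregular when $B\neq D$.

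In that case there is a nonzero map $C\to D$, which is not surjective since $B\neq0$. Let $U$ be the preimage of its image under $D^+\to D$. Then $U\subseteq\rad D^+=\tau D$. The module $U$ has the same top as $C$ and length at most $\ell(C)+1$. It is not a quotient of $C$, because $\Hom(C,\tau D)=0$. So $U\cong C^+$, and $\tau C$ embeds in $\tau D$. Hence ${}^\perp\tau D\subseteq{}^\perp\tau C$, which gives $\Ext^1(C,{}^\perp\tau D)=0$.
\end{proof}

\section{Mutation of semi-orthogonal bases}\label{sec:lines}

Let $V$ be an $n$-dimensional real vector space with a bilinear form such that $\langle x,x\rangle>0$ for all $x\neq0$. The form need not be symmetric.

\begin{definition}
A sequence $(L_1,\dots,L_t)$ of lines in $V$ is \emph{semi-orthogonal} if $\langle L_j,L_i\rangle=0$ for all $i<j$. It is a \emph{frame} if moreover $t=n$.
\end{definition}

\begin{lemma}\label{lem:frames}
For each frame $L$ and each $1\leq i<n$, there is a unique frame of the form
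\[
\sigma_iL=(L_1,\dots,L_{i-1},\ast,L_i,L_{i+2},\dots,L_n).
\]
These operations satisfy $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$.
\end{lemma}

\begin{proof}
Vectors spanning the $L_j$ have a triangular Gram matrix with nonzero diagonal, so $V=\bigoplus_jL_j$. Pairing a vector with its last or first nonzero component shows that
\[
L_p+\dots+L_q=\{x\in V\mid\langle L_j,x\rangle=0\text{ for }j>q,\ \ \langle x,L_j\rangle=0\text{ for }j<p\}.
\]
Thus the sum of consecutive lines of a frame is determined by the remaining lines. In particular, two frames that agree in $n-1$ positions are equal, which proves uniqueness.

For distinct lines $X,Y$, let $Y^X$ be the line $\{x\in X+Y\mid\langle X,x\rangle=0\}$. Replacing two consecutive entries $(X,Y)$ of a frame by $(Y^X,X)$ gives a frame, which proves existence. On the entries $(X,Y,Z)$ in positions $i,i+1,i+2$, the two sides of the relation act by
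\begin{align*}
(X,Y,Z)&\mapsto(Y^X,X,Z)\mapsto(Y^X,\ast,X)\mapsto(\ast,Y^X,X),\\
(X,Y,Z)&\mapsto(X,\ast,Y)\mapsto(\ast,X,Y)\mapsto(\ast,Y^X,X).
\end{align*}
The resulting frames agree in $n-1$ positions, so they are equal.
\end{proof}

\section{Braid relations for Nakayama algebras with long projectives}\label{sec:long}

In this section $\Lambda$ is a connected Nakayama algebra whose indecomposable projectives have length at least $n$. Equivalently, $M(a,b)$ exists whenever $0<b-a\leq n$.

For an indecomposable module $M$, put $\overline M=M/\rad^nM$. If $M=M(a,b)$ has length greater than $n$, then (H) gives an endomorphism $M(a-n,b-n)\to M(a,b)$ with image $\rad^nM$. Hence \emph{every wide subcategory containing $M$ contains $\overline M$}.

Let $V$ be the $n$-dimensional space of functions $x\colon\mathbb Z\to\mathbb R$ with $x(i+n)=-x(i)$, and put
\[
\langle x,y\rangle=\sum_{i=1}^nx(i)\bigl(y(i)-y(i-1)\bigr).
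\]
The summand is $n$-periodic in $i$. We have $\langle x,x\rangle=\frac12\sum_{i=1}^n(x(i)-x(i-1))^2$, which is positive for $x\neq0$ because $V$ contains no nonzero constant function. For $0<b-a\leq n$, let $v_{a,b}\in V$ be equal to $(-1)^m$ on $(a+mn,b+mn]$ for each $m\in\mathbb Z$, and zero elsewhere. The sum defining the form telescopes to
\begin{equation}\label{eq:telescope}
\langle v_{a,b},y\rangle=y(b)-y(a).
\end{equation}
If $\overline M=M(a,b)$, we define $L(M)=\mathbb Rv_{a,b}$. The maximal intervals on which $v_{a,b}$ is constant and nonzero are the $(a+mn,b+mn]$, so $L(M)$ and $\overline M$ determine each other. We apply $L$ to sequences entry by entry.

\begin{theorem}\label{thm:long}
The map $L$ sends $\tau$-exceptional sequences injectively to semi-orthogonal sequences. For every complete $\tau$-exceptional sequence $A$ and every $1\leq i<n$, we have $L(\varphi_iA)=\sigma_iL(A)$. In particular, mutation over $\Lambda$ satisfies the braid relations.
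\end{theorem}

In the next three lemmas, $\W$ is a reduction and $C$ is an indecomposable $\tau_\W$-rigid object of $\W$. The second assertion of the first lemma is an instance of the correspondence between bricks and $\tau$-rigid modules \cite{DIJ}.

\begin{lemma}\label{lem:injective}
If $C$ is not projective in $\W$, then $\ell(C^+)\leq n$. In all cases, $C$ is determined by $\W$ and $\overline C$.
\end{lemma}

\begin{proof}
If $\ell(C^+)>n$, then $C^+$ has a nonzero non-invertible endomorphism. Its kernel is a nonzero subobject in $\W$, so it induces a nonzero non-surjective map $C\to C^+$. This contradicts \eqref{eq:plus}.

Now if $\ell(\overline C)<n$, then $C=\overline C$. Otherwise $C$ is projective in $\W$ by the first assertion, so it is the projective cover of $\overline C$ in $\W$.
\end{proof}

\begin{lemma}\label{lem:orthogonal}
If $B\in J_\W(C)$ is indecomposable, then $\langle L(C),L(B)\rangle=0$.
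\end{lemma}

\begin{proof}
Since $J_\W(C)$ is wide, we may replace $B$ by $\overline B$. Write $\overline C=M(a,b)$. By \eqref{eq:telescope}, it suffices to show that every interval $(c,d]$ with $B=M(c,d)$ contains both or neither of $a$ and $b$.

If $(c,d]$ contains $b$ but not $a$, then (H) gives a nonzero map $C\twoheadrightarrow\overline C\to B$, contrary to \eqref{eq:perp}. Suppose that it contains $a$ but not $b$, so that $c<a\leq d<b$. If $b-c\leq n$, then $C=\overline C$ and $M(c,b)$ exists. So $\Ext^1(C,B)\neq0$ by (E), again contrary to \eqref{eq:perp}. If $b-c>n$, then
\[
a\leq d\leq c+n<b\leq a+n\leq d+n.
\]
Thus $(c+n,d+n]$ contains $b$ but not $a$, which we have already excluded.
\end{proof}

\begin{lemma}\label{lem:shift}
If $(B,C)$ is a $\tau$-exceptional pair in $\W$, then $\varphi^\W(B,C)=(\ast,B')$ with $\overline{B'}=\overline B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:second}, applied in $\W$, we may assume that $B=f_CB'$, that $B'$ is projective in $\W$, and that $C$ is not. Suppose that $\overline{B'}\neq\overline B$. Then $B$ is a proper quotient of $B'$ and $\ell(B)<n$. The kernel of $B'\to B$ is uniserial and lies in $\Gen C$, so it is a quotient of $C$, and hence a proper quotient of $C^+$. We can therefore write
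\[
C^+=M(a,b),\qquad B'=M(c,d),\qquad B=M(b,d),\qquad\text{with }a<c<b<d<b+n.
\]
If $d-a\leq n$, then $M(a,d)$ exists. It lies in $\W$, being an extension of $B$ by $C^+$, and it has $B'$ as a proper quotient. This is impossible, as $B'$ is projective in $\W$.

So $d-a>n$. Together with Lemma~\ref{lem:injective}, this gives $b-n\leq a<d-n<b$. By (H) there is a map $B=M(b-n,d-n)\to C^+$ with image $M(a,d-n)$. It is neither zero nor surjective, so $\Hom(B,\tau_\W C)\neq0$ by \eqref{eq:plus}. This contradicts $B\in J_\W(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $A=(A_1,\dots,A_t)$ be $\tau$-exceptional. For $i<j$ we have $A_i\in J_{\W_j}(A_j)$, so $L(A)$ is semi-orthogonal by Lemma~\ref{lem:orthogonal}. Lemma~\ref{lem:injective} recovers $A_t,A_{t-1},\dots,A_1$ successively from $L(A)$, so $L$ is injective.

Let $t=n$. The frame $L(\varphi_iA)$ agrees with $L(A)$ outside positions $i$ and $i+1$, and it has $L(A_i)$ in position $i+1$ by Lemma~\ref{lem:shift}. By Lemma~\ref{lem:frames} it is $\sigma_iL(A)$. Since $L$ is injective, (B2) for the $\varphi_i$ follows from the same relation for the $\sigma_i$.
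\end{proof}

The rest of this section is not needed for Theorem~\ref{thm:main}. It identifies the image of $L$, and so recovers the bijection of \cite[Thm.~1.2]{KT}. Call the $n^2$ lines $\mathbb Rv_{a,b}$ \emph{root lines}; the change of coordinates $x\mapsto(x(i)-x(i-1))_{i=1}^n$ turns them into the lines spanned by the roots of type $\mathrm B_n$. For the algebra $C_n$, compare \cite[Thm.~A]{IS}.

\begin{proposition}
Every semi-orthogonal sequence of root lines lies in the image of $L$. Consequently, for any two connected Nakayama algebras with $n$ simple modules and all indecomposable projectives of length at least $n$, there is a bijection between their $\tau$-exceptional sequences which commutes with mutation of complete sequences.
\end{proposition}

\begin{proof}
Let $\W$ be a reduction and let $X=M(a,b)\in\W$ with $b-a\leq n$. We find an indecomposable $\tau_\W$-rigid object $C$ with $\overline C=X$ such that $J_\W(C)$ contains every indecomposable $Y\in\W$ with $\ell(Y)\leq n$ and $\langle L(X),L(Y)\rangle=0$. Applying this from right to left proves the first assertion, and the second then follows from Theorem~\ref{thm:long}. For such a $Y$, let $y$ span $L(Y)$, so that $y(a)=y(b)$.

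If $b-a=n$, let $C$ be the projective cover of $X$ in $\W$. Here $y(b)=-y(a)$, so $y(b)=0$. Thus $S(b)$ is not a composition factor of $Y$, and $Y\in\W\cap C^\perp=J_\W(C)$.

If $b-a<n$, let $C=X$. Every interval $(c,d]$ with $Y=M(c,d)$ contains both or neither of $a$ and $b$, because distinct such intervals on which $y$ has the same sign are more than $n$ apart. A nonzero map $X\to Y$ would give one containing $b$ but not $a$, so $\Hom(X,Y)=0$. If $X$ is projective in $\W$, we are done. Otherwise write $X^+=M(a',b)$; its socle in $\W$ is $M(a',a)$. If $Z\in\W$ is indecomposable, the image of a nonzero map $Z\to\tau_\W X$ is a proper submodule of $X^+$ containing this socle. Hence $Z=M(c,d)$ with $c\leq a'<a\leq d<b$. This excludes $Z=Y$. It also excludes $Z=X$, since $d\not\equiv b\pmod n$.
\end{proof}

\section{Failure of the braid relations in the other non-hereditary cases}\label{sec:counter}

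\begin{theorem}\label{thm:counter}
Let $\Lambda$ be a connected non-hereditary Nakayama algebra with an indecomposable projective module of length less than $n$. Then \textup{(B2)} fails.
\end{theorem}

\begin{proof}
We first find an indecomposable projective $P$ with $\ell(P)<n$ whose radical is not projective. If no simple module is projective, take $P$ of least length. Otherwise we may assume that $P(1)$ is simple, so that $\ell(P(i))\leq i$ for $1\leq i\leq n$. As $\Lambda$ is not hereditary, there is an $i$ with $2\leq i\leq n$ such that $\rad P(i)$ is a nonzero proper quotient of $P(i-1)$. Then $\ell(P(i))\leq\ell(P(i-1))<n$, and we take $P=P(i)$.

Write $P=M(a,b)$, so that $2\leq b-a<n$, and put
\[
S=S(b),\qquad Q=P(b-1),\qquad R=\rad P=M(a,b-1).
\]
Neither $S(b)$ nor $S(b-1)$ is a composition factor of $\tau R=M(a-1,b-2)$. Hence $P\oplus Q\oplus R$ is $\tau$-rigid. Neither $P$ nor $Q$ lies in $\Gen R$, so $S=f_RP$ and $Y=f_RQ$ are indecomposable $\tau_{J(R)}$-rigid objects. An indecomposable module with top $S$ is a quotient of $P$, so its radical is a quotient of $R$. Therefore
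\begin{equation}\label{eq:onlyS}
\text{$S$ is the only indecomposable module in $R^\perp$ with top $S$.}
\end{equation}
The module $Y$ is projective in $J(R)$, because $\Hom(Y,-)\cong\Hom(Q,-)$ on $R^\perp$. So $J_{J(R)}(Y)=J(R)\cap Y^\perp$. This category contains $S$, which is projective in it by \eqref{eq:onlyS}. Thus $(S,Y,R)$ is a $\tau$-exceptional sequence.

Since $P$ and $Q$ are projective and $R$ is not, Lemma~\ref{lem:second} gives
\[
\varphi(Y,R)=(\ast,Q),\qquad\varphi(S,R)=(\ast,P),\qquad\varphi(S,Q)=(\ast,S).
\]
Let $\W$ be $J(R)$ or $J(Q)=Q^\perp$. Both are contained in $R^\perp$. By the same lemma, the second entry of $\varphi^\W(S,\ast)$ is an indecomposable object of $\W$ with quotient $S$, so it equals $S$ by \eqref{eq:onlyS}. We obtain
\begin{align*}
(S,Y,R)&\xrightarrow{\ \varphi_2\ }(S,\ast,Q)\xrightarrow{\ \varphi_1\ }(\ast,S,Q)\xrightarrow{\ \varphi_2\ }(\ast,\ast,S),\\
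(S,Y,R)&\xrightarrow{\ \varphi_1\ }(\ast,S,R)\xrightarrow{\ \varphi_2\ }(\ast,\ast,P)\xrightarrow{\ \varphi_1\ }(\ast,\ast,P).
\end{align*}
As $S\neq P$, relation (B2) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Lambda$ is hereditary, then mutation of $\tau$-exceptional sequences is the classical mutation of exceptional sequences \cite[Thm.~0.5]{BHM}, which satisfies the braid relations \cite{CB,Rin}. If all indecomposable projectives have length at least $n$, the relations hold by Theorem~\ref{thm:long}. In every other case they fail by Theorem~\ref{thm:counter}.
\end{proof}

\begin{remark}
For the path algebra of a linearly oriented quiver with $n$ vertices, the hereditary case also follows from Theorem~\ref{thm:long}. Its module category is $J(P)$ for an indecomposable projective $C_{n+1}$-module $P$, and appending $P$ to a sequence commutes with mutation.
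\end{remark}

\end{document}
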